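\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{hyperref}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}

\title{A short proof of uniqueness at fixed energy for radial magnetic Schr\"odinger operators outside a disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Gobin: outside a circular obstacle in the plane, a radial and compactly supported electric potential and magnetic field are determined by the phase shifts $\delta_l$, $l \in \mathcal{L}$, at one energy, as soon as $\mathcal{L} \subset \N^{\star}$ satisfies $\sum_{l \in \mathcal{L}} \frac{1}{l} = +\infty$. We work with the amplitude and the phase of the Jost solution, and this reduces the direct problem to two elementary differential inequalities. The same phase determines the magnetic flux exactly, whereas the original argument obtains it only modulo $2$.

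\vspace{0.5cm}
\noindent \textit{Keywords}. Inverse scattering, phase shifts, magnetic flux, amplitude-phase representation.\\
\textit{2020 Mathematics Subject Classification}. Primary 81U40; Secondary 34A55, 35P25.
\end{abstract}

\tableofcontents

\section{Introduction and statement of the main result}

This note deals with a charged quantum particle moving in the plane outside an impenetrable disc $B(0,r_0)$, $r_0>0$, under a radial electric potential $V$ and a radial magnetic field $B$. Because of the symmetry, the scattering matrix at a given energy is described by a sequence of real numbers, the phase shifts $\delta_l$, indexed by the angular momentum $l \in \Z$. The inverse problem reads:
\begin{center}
\emph{Can $V$ and $B$ be recovered outside the disc from a part of this sequence?}
\end{center}
Gobin \cite{Go} gave a positive answer for compactly supported $V$ and $B$. His proof, the only one known to us, uses Regge's method of complex angular momenta \cite{Reg}. Most of it is devoted to the direct problem: Green kernels built from Bessel functions of complex order are estimated uniformly, and several Volterra iterations then compare the Jost solutions and the regular solution with the free ones. Our purpose is to show that this analysis can be dispensed with.

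\subsection{Description of the framework}
\noindent
We keep the setting of \cite{Go}.

\begin{definition}\label{defC}
The class $\mathcal{C}$ consists of the couples $(V,B)$, with $B = b\, dx^1 \wedge dx^2$, such that $V$ and $b$ are real, radial and compactly supported functions on $\R^2$, $V$ being piecewise continuous and $b$ smooth.
\end{definition}
\noindent
The values of $V$ at its jumps have no effect on the scattering data, so we take $V$ right-continuous in $r = |x|$. The magnetic potential is taken in the transversal gauge,
\[ A(x) = \frac{\gamma(r)}{r}(-\sin\theta,\cos\theta), \qquad \gamma(r) = \int_0^r b(\tau)\,\tau\, d\tau. \]
We fix $R>r_0$ such that the open disc $B(0,R)$ contains the supports of all the couples considered. Then $\gamma$ is constant on $[R,+\infty)$, and $\gamma(R)$ is the magnetic flux in units of $2\pi$. Separating variables in the operator $(-i\nabla - A)^2+V$ at the energy $1$ leads to
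\begin{equation}\label{radial}
-F'' + \left( \frac{(\nu-\gamma(r))^2-\frac14}{r^2} + V(r) \right) F = F, \qquad r \geq r_0,
\end{equation}
with $\nu = l \in \Z$. We allow any $\nu \in \C$ and write $\nu_R = \nu-\gamma(R)$.

\subsection{Statement of the main result}
\noindent
Let $F^{\pm}(r,\nu)$ be the Jost solutions of (\ref{radial}), characterized by $F^{\pm}(r,\nu) \sim e^{\pm ir}$ as $r \to +\infty$. Their Wronskian $F^+\partial_rF^- - F^-\partial_rF^+$ equals $-2i$. For real $\nu$ they are complex conjugate, and therefore never vanish. The Dirichlet condition at $r_0$ gives the Jost functions $\alpha(\nu) = iF^-(r_0,\nu)$ and $\beta(\nu) = -iF^+(r_0,\nu)$, and the phase shifts are given by
\begin{equation}\label{shift}
e^{2i\delta_l} = e^{i\pi\left(l+\frac12\right)} \frac{\alpha(l)}{\beta(l)} = e^{i\pi\left(l-\frac12\right)} \frac{F^-(r_0,l)}{F^+(r_0,l)}.
\end{equation}
Only $e^{2i\delta_l}$ will be used, so the choice of $\delta_l$ modulo $\pi$ is immaterial. A tilde marks the objects attached to a second couple.

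\begin{theorem}[Gobin]\label{main}
Let $(V,B), (\tilde V,\tilde B) \in \mathcal{C}$. Suppose that $\delta_l = \tilde\delta_l$ modulo $\pi$ for every $l$ in a set $\mathcal{L} \subset \N^{\star}$ such that
\[ \sum_{l \in \mathcal{L}} \frac1l = +\infty. \]
Then $V(x) = \tilde V(x)$, $A(x) = \tilde A(x)$ and $B(x) = \tilde B(x)$ for all $|x| \geq r_0$.
\end{theorem}

\begin{remark}
The two fluxes are not assumed to be equal. In \cite[Section 3.1]{Go} they are shown to differ by an even integer $2k$, which is then set to zero at the price of changing the hypothesis into $\delta_{l+2k} = \tilde\delta_l$. The later steps there use equal fluxes together with the unshifted hypothesis, so the case $k \neq 0$ calls for a further argument. We exclude it in Section \ref{secext}.
\end{remark}
\noindent
Let us indicate the related results and the origin of the ideas that we borrow.
\begin{itemize}
\item {\it Radial potentials with no magnetic field.} Building on Regge's method, Loeffel \cite{Lo} proved uniqueness for compactly supported potentials. Ramm \cite{Ram} showed that a M\"untz set of phase shifts suffices, and we use the M\"untz condition in the same way as he does. Horv\'ath \cite{Ho} proved that this condition is necessary in some classes of potentials, by a reduction to a half-line problem. The logarithmic variable used below is the usual one for such a reduction.
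\item {\it Borg-Marchenko arguments.} Showing by the Phragm\'en-Lindel\"of Theorem that a cross product of solutions vanishes is the idea of Bennewitz's proof \cite{Be}. Daud\'e and Nicoleau \cite{DN} applied it to Jost solutions, and Gobin follows them. Our function $D$ is their cross product up to normalization. Viewing it as an entry of a quotient of fundamental matrices is standard in the method of spectral mappings; see \cite{Bon} for equations that are quadratic in the spectral parameter, as (\ref{radial}) is in $\nu$.
\item {\it Phase and flux.} The amplitude-phase representation goes back to Milne \cite{Mi}. The term $\frac{\pi}{2}|\nu-\gamma(R)|$ in (\ref{phaseas}) is familiar from the Aharonov-Bohm phase shifts \cite{AB,Rui}. For a convex obstacle, Eskin, Isozaki and O'Dell \cite{EIO} showed by other means that the full scattering operator determines a non-integer flux exactly.
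\end{itemize}

\subsection{Overview of the proof}

\noindent
\underline{Step 1:} For real $\nu$ we write the rescaled Jost solutions as $\rho e^{\pm i\varphi}$. When $|\nu|$ is large, $\rho$ is large and grows quickly towards the obstacle. Since $\varphi' = -\rho^{-2}$, the phase is almost constant between $R$ and $r_0$.

\medskip\noindent
\underline{Step 2:} Letting $l \to +\infty$ in $\mathcal{L}$ gives the flux modulo $2$. This is enough for $D = \rho\tilde\rho\sin(\varphi-\tilde\varphi)$ to extend to an entire function of $\nu$ of exponential type.

\medskip\noindent
\underline{Step 3:} By the M\"untz condition, $D$ vanishes at $r_0$ for all $\nu$. Hence $\varphi-\tilde\varphi$ does not depend on $\nu$ there. Its limits at $\pm\infty$ are opposite, so it is zero and the fluxes are equal.

\medskip\noindent
\underline{Step 4:} The inequality $|\sin s| \leq |s|$ now gives $D = O(1/|\nu|)$ on the real axis, at each radius. Thus $D=0$ and the Jost solutions coincide.

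\medskip
Section \ref{secdir} contains Step 1 and Section \ref{secinv} the other three. The textbook formulas on Hankel functions that we need are listed in Appendix \ref{app}. No result of \cite{Go} and no inverse spectral theorem is used.

\section{Direct scattering}\label{secdir}
\noindent
We put $r = Re^{-t}$ and $T = \log(R/r_0)$, so that $t=0$ corresponds to $r=R$ and $t=T$ to the obstacle. By (\ref{radial}), the functions $u^{\pm}(t,\nu) = r^{-1/2}F^{\pm}(r,\nu)$ solve
\begin{equation}\label{ode}
u'' = p(t,\nu)\,u, \qquad p(t,\nu) = (\nu-\gamma(r))^2 + r^2(V(r)-1), \qquad 0 \leq t \leq T.
\end{equation}
From here on a prime denotes $\partial_t$. The Wronskian becomes
\begin{equation}\label{wronsk}
u^+(u^-)' - u^-(u^+)' = 2i.
\end{equation}
Since $\gamma$ and $V$ are bounded on $[r_0,R]$, we can fix a constant $K > 1+|\gamma(R)|$ such that
\begin{equation}\label{defK}
|p(t,\nu)-\nu^2| \leq K|\nu|, \qquad 0 \leq t \leq T, \quad \nu \in \C, \quad |\nu| \geq 1.
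\end{equation}

\subsection{The free region}
\noindent
For $r \geq R$, the functions $r^{-1/2}F^{\pm}$ solve Bessel's equation of order $\nu_R$. By (\ref{Hinf}), the Cauchy data of $u^{\pm}$ are therefore
\begin{equation}\label{cauchy}
\begin{pmatrix} u^{\pm}(0,\nu) \\ (u^{\pm})'(0,\nu) \end{pmatrix}
= \sqrt{\frac{\pi}{2}}\; e^{\pm i\frac{\pi}{2}\left(\mu+\frac12\right)}
\begin{pmatrix} H^{\pm}_{\mu}(R) \\ -R\,\partial_rH^{\pm}_{\mu}(R) \end{pmatrix}, \qquad \mu = \nu_R,
\end{equation}
where $H^+_\mu = H^{(1)}_\mu$ and $H^-_\mu = H^{(2)}_\mu$ are the Hankel functions. The right-hand side is even in $\mu$ by (\ref{Heven}), so for real $\nu$ we may take $\mu = |\nu_R|$ instead.

For $\mu \geq 0$, let $h(\mu) \neq 0$ be the first component of the right-hand side, with the sign $+$. By (\ref{Horder}),
\begin{equation}\label{has}
h(\mu) \sim \frac{\Gamma(\mu)}{\sqrt{2\pi}} \left(\frac{2}{R}\right)^{\mu} e^{i\left(\frac{\pi}{2}\mu-\frac{\pi}{4}\right)}, \qquad \mu \to +\infty.
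\end{equation}
Let $\omega$ be a continuous argument of $h$ on $[0,+\infty)$. By (\ref{has}) and continuity, $\omega(\mu) - \frac{\pi}{2}\mu + \frac{\pi}{4}$ converges to a multiple of $2\pi$. We choose $\omega$ so that this limit is $0$.

\subsection{Amplitude and phase of the Jost solutions}
\noindent
Let $\nu$ be real and set $\rho = |u^+| > 0$. Since $u^- = \overline{u^+}$, identity (\ref{wronsk}) says that $\operatorname{Im}\left((u^+)'/u^+\right) = -\rho^{-2}$. Hence
\begin{equation}\label{polar}
u^{\pm} = \rho\, e^{\pm i\varphi}, \qquad \varphi(t,\nu) = \omega(|\nu_R|) - \int_0^t \frac{ds}{\rho(s,\nu)^2},
\end{equation}
and $\varphi$ is continuous on $[0,T] \times \R$.

\begin{lemma}\label{lemreal}
For real $\nu$ with $|\nu|$ large enough, and for all $t \in [0,T]$,
\begin{equation}\label{ampl}
\left| \frac{\rho'(t,\nu)}{\rho(t,\nu)} - |\nu| \right| \leq K
\qquad \text{and} \qquad
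|\varphi(t,\nu)-\varphi(T,\nu)| \leq \frac{1}{|\nu|\,\rho(t,\nu)^2}.
\end{equation}
Moreover,
\begin{equation}\label{phaseas}
\varphi(T,\nu) = \frac{\pi}{2}\,|\nu-\gamma(R)| - \frac{\pi}{4} + o(1), \qquad \nu \to \pm\infty.
\end{equation}
\end{lemma}

\begin{proof}
Let $z = (u^+)'/u^+ - |\nu|$ and $\mu = |\nu_R|$. By (\ref{cauchy}), (\ref{Hrec}) and (\ref{Horder}),
\[ z(0) = \mu - |\nu| - R\,\frac{H^+_{\mu-1}(R)}{H^+_{\mu}(R)} = |\nu_R| - |\nu| + o(1). \]
So for large $|\nu|$ we have both $|z(0)| < K$ and $|\nu| \geq 2K$. Equation (\ref{ode}) gives the Riccati equation $z' = (p-\nu^2) - 2|\nu|z - z^2$, and then (\ref{defK}) gives
\[ \tfrac12 \left(|z|^2\right)' \leq K|\nu|\,|z| - 2|\nu|\,|z|^2 + |z|^3. \]
When $|z|=K$ the right-hand side equals $K^2(K-|\nu|) < 0$. But at a first point where $|z|$ reached $K$, the left derivative of $|z|^2$ would be nonnegative. Thus $|z| < K$ on $[0,T]$, and the first inequality follows because $\re z = \rho'/\rho - |\nu|$.

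In particular $\rho'/\rho \geq |\nu|/2$, so that $\rho(s,\nu)^{-2} \leq \rho(t,\nu)^{-2}e^{-|\nu|(s-t)}$ for $t \leq s \leq T$. Integrating in $s$ gives the second inequality. Finally, $\rho(0,\nu) \to +\infty$ by (\ref{has}). The second inequality at $t=0$ thus gives $\varphi(T,\nu) = \omega(|\nu_R|) + o(1)$, which is (\ref{phaseas}).
\end{proof}

\subsection{Study of the transfer matrix}

\begin{definition}
We denote by $\mathcal{E}$ the set of entire functions $f$ for which there are $C, a \geq 0$ and $N \in \N$ with
\[ |f(\nu)| \leq C(1+|\nu|)^N e^{a|\re\nu|}, \qquad \nu \in \C. \]
\end{definition}
\noindent
This set contains the polynomials and is stable under sums and products. Let $M(t,\nu)$ be the transfer matrix of (\ref{ode}), which maps the column of Cauchy data $(u,u')$ at $0$ to the one at $t$. It has determinant $1$, and it is entire in $\nu$ because $p$ is a polynomial in $\nu$.

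\begin{lemma}\label{lemM}
For each $t \in [0,T]$, the entries of $M(t,\cdot)$ and of $M(t,\cdot)^{-1}$ belong to $\mathcal{E}$.
\end{lemma}

\begin{proof}
Let $|\nu| \geq 1$, let $u$ solve (\ref{ode}) and set $w_{\pm} = u' \pm \nu u$. Then
\[ w_{\pm}' = \pm\nu w_{\pm} + (p-\nu^2)u, \qquad |(p-\nu^2)u| \leq K|\nu u| \leq \tfrac{K}{2}\left(|w_+|+|w_-|\right). \]
So $E = |w_+|^2+|w_-|^2 = 2\left(|u'|^2+|\nu u|^2\right)$ satisfies $E' \leq 2(|\re\nu|+K)E$. By Gronwall's inequality, the entries of $M$ are at most $|\nu|\,e^{T(|\re\nu|+K)}$ in modulus. As $\det M = 1$, those of $M^{-1}$ are the same up to order and sign.
\end{proof}

\section{Inverse scattering}\label{secinv}
\noindent
We now place ourselves under the hypotheses of Theorem \ref{main}, with the same $R$ and $K$ for both couples.

\subsection{The magnetic flux modulo 2}
\noindent
For real $\nu$ let $\eta(\nu) = \varphi(T,\nu) - \tilde\varphi(T,\nu)$. By (\ref{shift}) and (\ref{polar}), the hypothesis means that
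\begin{equation}\label{hyp}
\eta(l) \in \pi\Z, \qquad l \in \mathcal{L}.
\end{equation}
On the other hand, (\ref{phaseas}) gives
\begin{equation}\label{limits}
\lim_{\nu \to \pm\infty} \eta(\nu) = \pm k\pi, \qquad \text{where} \quad 2k = \tilde\gamma(R) - \gamma(R).
\end{equation}
Since $\mathcal{L}$ is infinite, $k$ is an integer. Exchanging the two couples if necessary, we assume that $k \geq 0$.

\subsection{First part of the proof: equality of the phases on the obstacle}\label{secext}
\noindent
We introduce
\[ D(t,\nu) = \frac{1}{2i}\left( u^+(t,\nu)\,\tilde u^-(t,\nu) - u^-(t,\nu)\,\tilde u^+(t,\nu) \right), \]
so that, by (\ref{polar}),
\begin{equation}\label{sine}
D = \rho\,\tilde\rho\,\sin(\varphi-\tilde\varphi), \qquad \nu \in \R.
\end{equation}

\begin{lemma}\label{lemD}
For each $t \in [0,T]$, the function $D(t,\cdot)$ belongs to $\mathcal{E}$.
\end{lemma}

\begin{proof}
Let $U = \begin{pmatrix} u^+ & u^- \\ (u^+)' & (u^-)' \end{pmatrix}$. By (\ref{wronsk}), the upper right entry of $U\tilde U^{-1}$ is $-D$. For both signs, the recurrences (\ref{Hrec}) give
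\[ \begin{pmatrix} H^{\pm}_{\mu+1}(R) \\ -R\,\partial_rH^{\pm}_{\mu+1}(R) \end{pmatrix}
= \frac1R \begin{pmatrix} \mu & 1 \\ \mu(\mu+1)-R^2 & \mu+1 \end{pmatrix}
\begin{pmatrix} H^{\pm}_{\mu}(R) \\ -R\,\partial_rH^{\pm}_{\mu}(R) \end{pmatrix}. \]
We apply this $2k$ times to pass from the order $\tilde\nu_R$ to the order $\nu_R = \tilde\nu_R + 2k$. Under this shift, the exponential factor in (\ref{cauchy}) is multiplied by the same number $(-1)^k$ for both signs. Hence $U(0,\nu) = P(\nu)\tilde U(0,\nu)$ for a matrix $P$ with polynomial entries, and
\[ U(t,\nu)\,\tilde U(t,\nu)^{-1} = M(t,\nu)\,P(\nu)\,\tilde M(t,\nu)^{-1}. \]
We conclude by Lemma \ref{lemM}.
\end{proof}
\noindent
The functions of $\mathcal{E}$ have two classical uniqueness properties.

\begin{lemma}\label{lemE}
A function $f \in \mathcal{E}$ is identically zero in each of the following cases:
\begin{enumerate}
\item[(a)] $f(l) = 0$ for all $l \in \mathcal{L}$;
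\item[(b)] $f(\nu) \to 0$ as $\nu \to \pm\infty$ along the real axis.
\end{enumerate}
\end{lemma}

\begin{proof}
On the half-plane $\re\nu \geq 0$, the function $g(\nu) = (1+\nu)^{-N}f(\nu)$ is $O(e^{a\re\nu})$.

(a) The zeros $\zeta_n$ of a nonzero bounded holomorphic function on the unit disc satisfy $\sum (1-|\zeta_n|) < +\infty$ (see \cite[Theorem 15.23]{Rud}). Now $e^{-a\nu}g(\nu)$ is a bounded holomorphic function of $\zeta = \frac{\nu-1}{\nu+1}$ on the disc, and its zeros in $\mathcal{L}$ contribute $\sum_{l \in \mathcal{L}} \frac{2}{l+1} = +\infty$. So $f=0$.

(b) By the Phragm\'en-Lindel\"of Theorem, a function which is holomorphic and $O(e^{a|\nu|})$ on a closed quadrant, and bounded on its two sides, is bounded on the quadrant (see \cite[Theorem 1.4.2]{Boas}). So $g$ is bounded for $\re\nu \geq 0$. The same argument applies to $f(-\nu)$, and thus $f = O((1+|\nu|)^N)$ on $\C$. Hence $f$ is a polynomial, and it is zero because it tends to $0$ on the real axis.
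\end{proof}
\noindent
By (\ref{hyp}) and (\ref{sine}), $D(T,\cdot)$ vanishes on $\mathcal{L}$, hence everywhere by Lemmas \ref{lemD} and \ref{lemE}(a). The continuous function $\eta$ therefore maps $\R$ into $\pi\Z$, so it is constant. Its two limits (\ref{limits}) must agree, which forces $k=0$. We have proved that
\begin{equation}\label{equal}
\gamma(R) = \tilde\gamma(R) \qquad \text{and} \qquad \varphi(T,\nu) = \tilde\varphi(T,\nu), \quad \nu \in \R.
\end{equation}

\subsection{Second part of the proof: equality of the potentials}
\noindent
Fix $t \in [0,T]$ and let $\nu$ be real with $|\nu|$ large. The fluxes being equal, (\ref{cauchy}) gives $\rho(0,\nu) = \tilde\rho(0,\nu)$. By the first inequality in (\ref{ampl}), the derivative of $\log(\rho/\tilde\rho)$ is at most $2K$ in modulus, so $|\log(\rho/\tilde\rho)| \leq 2KT$. The phases agree at $T$ by (\ref{equal}), so (\ref{sine}) and the second inequality in (\ref{ampl}) give
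\[ |D(t,\nu)| \;\leq\; \rho\tilde\rho\,|\varphi-\tilde\varphi| \;\leq\; \frac{\rho\tilde\rho}{|\nu|}\left( \frac{1}{\rho^2} + \frac{1}{\tilde\rho^2} \right) \;\leq\; \frac{2e^{2KT}}{|\nu|}. \]
By Lemmas \ref{lemD} and \ref{lemE}(b), $D(t,\cdot)$ is identically zero.

Now let $\nu$ be any real number. By (\ref{sine}), the continuous function $t \mapsto \varphi(t,\nu) - \tilde\varphi(t,\nu)$ takes its values in $\pi\Z$. It vanishes at $T$, hence on $[0,T]$. Differentiating gives $\rho = \tilde\rho$, and so $u^+ = \tilde u^+$. This function has no zeros, so (\ref{ode}) shows that, away from the jumps of $V$ and $\tilde V$,
\[ (\nu-\gamma(r))^2 + r^2V(r) = (\nu-\tilde\gamma(r))^2 + r^2\tilde V(r), \qquad r_0 < r < R, \quad \nu \in \R. \]
The coefficients of $\nu$ give $\gamma = \tilde\gamma$, and the constant terms then give $V = \tilde V$. These equalities extend to $[r_0,R)$ by right-continuity. They also hold for $r \geq R$, where $V = \tilde V = 0$ and $\gamma$, $\tilde\gamma$ are equal to the common flux. Thus $A = \tilde A$ for $r \geq r_0$, and $B = \tilde B$ there since $b = r^{-1}\partial_r\gamma$. Theorem \ref{main} is proved. \qed

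\appendix

\section{Formulas on Hankel functions}\label{app}
\noindent
The functions $H^+_\mu = H^{(1)}_\mu$ and $H^-_\mu = H^{(2)}_\mu$ solve Bessel's equation $(r\partial_r)^2H = (\mu^2-r^2)H$ on $r>0$ and are entire in $\mu$. We have used the following formulas, which are (10.2.5)--(10.2.6), (10.4.6), (10.6.2) and (10.19.2) in \cite{NIST}:
\begin{gather}
H^{\pm}_\mu(r) \sim \sqrt{\frac{2}{\pi r}}\; e^{\pm i\left(r-\frac{\pi}{2}\mu-\frac{\pi}{4}\right)}, \qquad r \to +\infty, \quad \mu \text{ fixed}, \label{Hinf}\\
H^{\pm}_{-\mu} = e^{\pm i\pi\mu}H^{\pm}_\mu, \label{Heven}\\
r\,\partial_rH^{\pm}_\mu = rH^{\pm}_{\mu-1} - \mu H^{\pm}_\mu = \mu H^{\pm}_\mu - rH^{\pm}_{\mu+1}, \label{Hrec}\\
H^+_\mu(R) \sim -\frac{i}{\pi}\,\Gamma(\mu)\left(\frac{2}{R}\right)^{\mu}, \qquad \mu \to +\infty. \label{Horder}
\end{gather}
The last one is needed only for real $\mu$ and at the single point $R$.

\end{document}
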